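\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ass}[theo]{Assumption}

\newcommand{\one}{\mathds{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}

\title{Fairness guarantee in multi-class classification via medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
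Demographic parity asks that a classifier predict each class equally often in two sensitive groups. Denis, Elie, Hebiri and Hu showed that the best multi-class rule meeting this requirement up to a tolerance $\eps$ maximizes shifted conditional probabilities, where the shifts solve a convex program. We give an elementary proof of their theorem, based on one observation: each optimal shift is a \emph{median}. The inequality that defines a median says at once that the rule is fair and that complementary slackness holds. The proof uses no duality theorem and no subdifferential calculus, and it treats exact and approximate fairness together. The same observation gives the distribution-free fairness guarantee of the plug-in rule, in expectation and with high probability, from Hoeffding's inequality alone.
\end{abstract}

\section{Introduction}

A common way to make a classifier fair is to correct its scores after training. For multi-class problems under \emph{Demographic Parity} (DP) \citep{Calders09}, \citet{DEHH} showed that nothing is lost by doing so. Their main theorem states that the optimal $\eps$-fair classifier is obtained by adding to each conditional probability a constant that depends on the class and on the group, and it identifies these constants. They then prove that the plug-in version of this rule has unfairness at most $\eps+C/\sqrt N$ after calibration on $N$ unlabeled points, whatever the distribution and the initial scores.\footnote{Statement numbers refer to the arXiv text of \citet{DEHH} with a binary sensitive attribute. The journal version also treats multi-categorical attributes, which we do not consider.}

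The existing proofs that we know rely on convex analysis for the first result and on uniform laws of large numbers for the second. The present note shows that neither tool is needed.

\subsection{Main contributions}

The whole difficulty of the characterization is to show that a minimizer of the dual objective yields a fair rule, whose constraints are tight wherever the shift is nonzero. We freeze all shifts but one and write $\max(x,y)=\frac12(x+y+|x-y|)$. The two groups are shifted in opposite directions, so the linear terms cancel. What remains is a mean absolute deviation, which is minimized at a median. This leads to the following.
\begin{itemize}
\item We prove the characterization of the optimal fair classifier \citep[Theorem~2.3]{DEHH} in full: for every $\eps\ge0$, for every dual minimizer, and in both directions. The proof is Appendix~\ref{app:B}, and its only input is the three-line Lemma~\ref{lem:median} on medians.
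\item We prove the two fairness guarantees of the plug-in rule \citep[Theorems~3.2 and~3.3]{DEHH}, with explicit constants. Instead of controlling all shifted rules uniformly, we compare the plug-in rule with $2K$ rules that do not depend on the calibration features, where $K$ is the number of classes. We never have to count ties in the sample.
\end{itemize}
The risk bounds of \citet{DEHH} are not revisited here.

\subsection{Related works}

There are two known routes to the optimal rule. The first is that of \citet{DEHH}. They compute the subdifferential of an expected maximum, apply constrained optimality conditions in $2K$ variables, distinguish three cases for each pair of multipliers, and argue separately when $\eps=0$. The second route goes through an infinite-dimensional primal problem. \citet{XYZ23} use optimal transport. \citet{XZ24} have a short argument by complementary slackness, which starts from a primal--dual optimal pair of an infinite linear program. \citet{CHT25} obtain such a pair from the Banach--Alaoglu theorem and Lagrange duality under Slater's condition; see also \citet{Zhang26} for $\eps>0$. These later results cover more general constraints than ours. For two-group DP, the median argument removes the need for primal attainment and strong duality, and both come out as conclusions.

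For the plug-in rule, \citet{DEHH} combine empirical optimality conditions, a bound on the number of ties, and a uniform deviation bound.\footnote{In the proof of their Lemma~C.2, the deviation on an intersection of $K-1$ half-spaces is bounded by the sum of the marginal Kolmogorov distances. This step needs repair when $K\ge3$: a sample spread along the diagonal of the unit square has nearly uniform marginals, yet gives mass about $1/2$ to $(1/2,1]^2$. A Vapnik--Chervonenkis bound for orthants is one remedy. Our proof has no such step.} Uniform convergence also underlies the guarantees of \citet{XYZ23} and \citet{XZ24}, and the analogous results on market prices of \citet{Hsu16}. \citet{CHT25} and \citet{Zhang26} study a different, entropically smoothed, estimator.

Several of our ingredients are classical. The final chain of inequalities in the proof of Theorem~\ref{thm:main} is the sufficiency argument of \citet{Everett63}, which \citet{DEHH} also use. Merging two multipliers into one with an $\ell_1$ penalty is standard \citep{Wei19}. Lemma~\ref{lem:median} is the variational property of quantiles \citep{KB78}, and reading an $\ell_1$ penalty as an extra observation at zero is a device from median regression \citep{WLJ07}. Lemma~\ref{lem:mono} is the substitutes property of unit demand \citep{KC82}, and Lemma~\ref{lem:comp} moves a block of prices as in the auctions of \citet{DGS86}. \citet{BK20} prove related stability results in semi-discrete transport. Finally, in dimension one, bracketing a sample quantile between two population quantiles is a textbook method \citep[Section~2.3]{Serfling80}. What we have not found elsewhere is the identification of the multi-class DP shifts with medians, and the extension of this bracketing to $K$ coupled shifts.

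\subsection{Outline of the paper}

Section~\ref{sec:optimal} states the characterization of the optimal fair classifier and the median property behind it. Section~\ref{sec:data} deals with the plug-in rule, and Section~\ref{sec:conclusion} concludes. Complete proofs are in the Appendix.

\section{Multi-class classification with demographic parity}
\label{sec:optimal}

We observe a feature $X\in\mathcal X$, a sensitive attribute $S\in\mathcal S=\{-1,1\}$ and a label $Y\in[K]=\{1,\dots,K\}$, with $K\ge2$. We assume that $\pi_s=\PP(S=s)$ is positive for both groups, and write $\PP_s$ and $\EE_s$ for probability and expectation given $S=s$. Let $p_k(X,S)=\PP(Y=k\mid X,S)$. A classifier is a measurable map $g:\mathcal X\times\mathcal S\to[K]$, with risk $\cR(g)=\PP(g(X,S)\ne Y)$. Throughout, $\sign(0)=0$ and $\arg\max_k$ selects the smallest maximizing index.

\subsection{Demographic parity}

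\begin{definition}[$\eps$-fairness]
The disparity of $g$ on class $k$ and the unfairness of $g$ are
\[
\Delta_k(g)=\PP_1(g=k)-\PP_{-1}(g=k),\qquad \cU(g)=\max_{k\in[K]}|\Delta_k(g)|.
\]
Given $\eps\ge0$, we call $g$ \emph{$\eps$-fair} when $\cU(g)\le\eps$.
\end{definition}

Note that the coordinates of the vector $\Delta(g)\in\RR^K$ sum to zero.

\subsection{Optimal fair classifier}

For $\lambda=(\lambda^{(1)},\lambda^{(2)})\in\RR_+^{2K}$, the fair-risk and the dual objective of \citet{DEHH} are
\begin{align*}
\cR_\lambda(g)&=\cR(g)+\sum_{k=1}^K\lambda^{(1)}_k\big(\Delta_k(g)-\eps\big)+\sum_{k=1}^K\lambda^{(2)}_k\big(-\Delta_k(g)-\eps\big),\\
H(\lambda)&=\sum_{s\in\mathcal S}\EE_s\Big[\max_k\big(\pi_sp_k(X,s)-s(\lambda^{(1)}_k-\lambda^{(2)}_k)\big)\Big]+\eps\sum_{k=1}^K(\lambda^{(1)}_k+\lambda^{(2)}_k).
\end{align*}
We work under their continuity condition.

\begin{ass}[Continuity]
\label{ass:cont}
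For $j\ne k$ and $s\in\mathcal S$, the law of $p_k(X,S)-p_j(X,S)$ under $\PP_s$ has no atom.
\end{ass}

\begin{theo}[{\citealp[Theorem~2.3]{DEHH}}]
\label{thm:main}
Let $\eps\ge0$ and let Assumption~\ref{ass:cont} hold. Then $H$ attains its minimum on $\RR_+^{2K}$. Let $\lambda^*$ be any minimizer, put $\beta^*=\lambda^{*(1)}-\lambda^{*(2)}$, and define
\[
g^*_\eps(x,s)=\arg\max_{k}\big(\pi_sp_k(x,s)-s\beta^*_k\big).
\]
For a classifier $g$, the following are equivalent:
\begin{enumerate}
\item[$i)$] $g$ is $\eps$-fair and minimizes $\cR$ among $\eps$-fair classifiers;
\item[$ii)$] $g$ minimizes $\cR_{\lambda^*}$ among all classifiers;
\item[$iii)$] $g(X,S)=g^*_\eps(X,S)$ almost surely.
\end{enumerate}
\end{theo}

The theorem rests on the following description of the shifts. Recall that $b$ is a median of a finite measure $\nu$ on $\RR$ when $|\nu((b,\infty))-\nu((-\infty,b))|\le\nu(\{b\})$.

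\begin{prop}
\label{prop:median}
In the setting of Theorem~\ref{thm:main}, fix $k$ and let $\mu_s$ be the law under $\PP_s$ of the signed margin $s\big(\pi_sp_k-\max_{j\ne k}(\pi_sp_j-s\beta^*_j)\big)$. Then $\beta^*_k$ is a median of $\frac12\mu_1+\frac12\mu_{-1}+\eps\delta_0$. Written out, this says that
\begin{equation}
\label{eq:median}
\big|\Delta_k(g^*_\eps)-\eps\sign(\beta^*_k)\big|\le\eps\one_{\{\beta^*_k=0\}}.
\end{equation}
\end{prop}

Thus the tolerance $\eps$ acts as a point mass that pulls each shift toward zero. If the shift equals zero, then \eqref{eq:median} is the fairness constraint for class $k$. Otherwise it says that this constraint is tight, with the sign of the shift.

\section{Data-driven procedure}
\label{sec:data}

\subsection{Plug-in estimator}

We recall the procedure of \citet{DEHH}. Arbitrary estimators $\hat p_k$ are trained on a labeled sample $\mathcal D_n$. They are perturbed into $\bar p_k=\hat p_k+\zeta_k$, where the $\zeta_k$ are independent and uniform on $[0,u]$, with $u>0$, and are drawn afresh at every point. A second sample, independent of $\mathcal D_n$, consists of $N$ i.i.d.\ copies $(X_i,S_i)$ of $(X,S)$. Let $N_s$ be the number of its points in group $s$, and set $\hat\pi_s=N_s/N$, $N_{\min}=\min_sN_s$ and $\pi_{\min}=\min_s\pi_s$.

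Define $\hat H$ like $H$, with $\hat\pi_s\bar p_k$ in place of $\pi_sp_k$, and with the average $\hat\EE_s$ over the $N_s$ points of group $s$ in place of $\EE_s$. Let $\hat\lambda$ be any minimizer of $\hat H$ on $\RR_+^{2K}$, put $\hat\beta=\hat\lambda^{(1)}-\hat\lambda^{(2)}$, and set
\[
\hat g_\eps(x,s)=\arg\max_k\big(\hat\pi_s\bar p_k(x,s)-s\hat\beta_k\big).
\]
When $N_{\min}=0$, the rule may be chosen arbitrarily. The quantities $\Delta(\hat g_\eps)$ and $\cU(\hat g_\eps)$ are computed given the data, over a new point and its perturbation.

\subsection{Statistical guarantees}

Nothing is assumed here on the distribution, not even Assumption~\ref{ass:cont}. The first result says that the median inequality \eqref{eq:median} remains true for the plug-in rule, up to a small error.

\begin{theo}
\label{thm:plugin}
Let $\eps\ge0$. Condition on $\mathcal D_n$ and $S_1,\dots,S_N$, with $N_{\min}\ge1$, and let $0<r<1$. With probability at least $1-2K^2\exp\big(-N_{\min}r^2/(K-1)^2\big)$,
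\[
\big|\Delta_k(\hat g_\eps)-\eps\sign(\hat\beta_k)\big|\le\eps\one_{\{\hat\beta_k=0\}}+r\qquad\text{for all }k\in[K].
\]
\end{theo}

Both fairness guarantees of \citet{DEHH} follow.

\begin{coro}[{\citealp[Theorem~3.2]{DEHH}}]
\label{cor:exp}
For all $\eps\ge0$ and $N\ge1$,
\[
\EE\big[\cU(\hat g_\eps)\big]\le\eps+2(K-1)\sqrt{\frac{\log(2eK^2)}{\pi_{\min}N}}.
\]
\end{coro}

\begin{coro}[{\citealp[Theorem~3.3]{DEHH}}]
\label{cor:prob}
Let $0<\delta<1$, $C_\delta=4K\sqrt{2\log(4K/\delta)}$ and $r=C_\delta/\sqrt{N_{\min}}$. Suppose that $\eps>\sqrt2C_\delta/\sqrt{\pi_{\min}N}$ and $N\ge2\log(1/\delta)/\pi_{\min}^2$. With probability at least $1-(K+2)\delta$, we have $r<\eps$, $\hat\lambda^{(1)}_k\hat\lambda^{(2)}_k=0$ for all $k$, and
\begin{itemize}
\item[1)] either $|\cU(\hat g_\eps)-\eps|\le r$;
\item[2)] or $\cU(\hat g_\eps)<\eps-r$ and $\hat\lambda=0$, so that $\hat g_\eps$ is the unconstrained plug-in rule.
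\end{itemize}
\end{coro}

To prove Theorem~\ref{thm:plugin}, we tilt the population problem so that its solution has slightly too much disparity on class $k$, and slightly too little on every other class. If the sample detects these $K-1$ deficits, then a deterministic comparison shows that $\hat g_\eps$ has no more disparity on class $k$ than the tilted rule.

\section{Conclusion}
\label{sec:conclusion}

The shifts of the optimal fair classifier are medians, and this is enough to characterize that classifier. Their empirical versions can be compared with tilted population solutions, much like ordinary sample medians, and this gives the fairness guarantee. The argument uses the fact that two groups are shifted in opposite directions, and we do not claim that it extends to more groups or to other fairness criteria. We have also not tried to optimize the dependence on $K$, which has the order $K\sqrt{\log K}$ stated by \citet{DEHH}.

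\newpage
\begin{center}
\Large\bf Appendix
\end{center}
\appendix

Appendix~\ref{app:A} recalls two standard facts. Appendix~\ref{app:B} proves the main theorem and uses only the first of them. Appendix~\ref{app:C} treats the plug-in rule.

\section{Technical results}
\label{app:A}

\begin{lem}[Medians]
\label{lem:median}
Let $\nu$ be a finite measure on $\RR$ with bounded support, and let $a\in\RR$. If $b$ minimizes $\varphi(c)=\int|t-c|\,\nu(dt)+ac$, then
\[
\big|\nu((b,\infty))-\nu((-\infty,b))-a\big|\le\nu(\{b\}).
\]
\end{lem}

\begin{proof}
Moving $b$ to $b+h$, with $h>0$, decreases $|t-b|$ by $h$ when $t\ge b+h$, and increases it by at most $h$ otherwise. Hence $0\le(\varphi(b+h)-\varphi(b))/h\le\nu((-\infty,b+h))-\nu([b+h,\infty))+a$. Letting $h\downarrow0$ gives one of the two inequalities, and moving to the left gives the other.
\end{proof}

\begin{lem}[{\citealp[Theorem~2]{Hoeffding63}}]
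\label{lem:hoeffding}
Let $Z$ be a finite sum of independent random variables, the $i$-th of which takes values in an interval of length $\ell_i$. Then $\PP(Z\ge\EE Z+t)\le\exp(-2t^2/\sum_i\ell_i^2)$ for all $t>0$.
\end{lem}

\section{Proof of Section~\ref{sec:optimal}}
\label{app:B}

Let $q_1,\dots,q_K$ be bounded scores, that is, bounded functions of $(X,S)$ and possibly of an independent noise. Assume that $q_k-q_j$ has no atom under $\PP_s$, for $j\ne k$ and $s\in\mathcal S$. For $\beta\in\RR^K$, set
\[
g_\beta=\arg\max_k(q_k-S\beta_k),\qquad
F(\beta)=\sum_{s}\EE_s\Big[\max_k(q_k-s\beta_k)\Big],\qquad
G(\beta)=F(\beta)+\eps\|\beta\|_1.
\]
For each $\beta$, the maximizing index is almost surely unique. Theorem~\ref{thm:main} needs the next lemma only for $a=0$. The tilt $a$ is included for use in Appendix~\ref{app:C}.

\begin{lem}
\label{lem:key}
Let $a\in\RR^K$ satisfy $\sum_ka_k=0$ and $\|a\|_1<2$. Then $G+\langle a,\cdot\rangle$ has a minimizer, and every minimizer $\beta$ satisfies
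\[
\big|\Delta_k(g_\beta)-a_k-\eps\sign(\beta_k)\big|\le\eps\one_{\{\beta_k=0\}}\qquad\text{for all }k\in[K].
\]
\end{lem}

\begin{proof}
Let $\beta$ be a minimizer and fix $k$. Put $M=\max_{j\ne k}(q_j-S\beta_j)$ and $T=S(q_k-M)$. For $b\in\RR$,
\[
\max(q_k-Sb,\,M)=\tfrac12\big(q_k+M-Sb+|T-b|\big).
\]
The terms $Sb$ cancel when we add the expectations over the two groups. Therefore $b=\beta_k$ minimizes
\[
\tfrac12\EE_1|T-b|+\tfrac12\EE_{-1}|T-b|+\eps|b|+a_kb=\int|t-b|\,\nu(dt)+a_kb,
\]
where $\nu=\frac12\mu_1+\frac12\mu_{-1}+\eps\delta_0$ and $\mu_s$ is the law of $T$ under $\PP_s$. Almost surely there is no tie, so $T\ne\beta_k$, and $g_\beta=k$ exactly when $S(T-\beta_k)>0$. Thus $\PP_s(T>\beta_k)-\PP_s(T<\beta_k)=s\,(2\PP_s(g_\beta=k)-1)$, which gives
\[
\nu((\beta_k,\infty))-\nu((-\infty,\beta_k))=\Delta_k(g_\beta)-\eps\sign(\beta_k),
\qquad
\nu(\{\beta_k\})=\eps\one_{\{\beta_k=0\}}.
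\]
The claimed inequality is now Lemma~\ref{lem:median}.

For existence, let $\osc(\beta)=\max_k\beta_k-\min_k\beta_k$. We have $F(\beta)\ge\osc(\beta)-2\max_k\|q_k\|_\infty$ and $\langle a,\beta\rangle\ge-\frac12\|a\|_1\osc(\beta)$. So the objective, which is continuous, is coercive when $\eps>0$. When $\eps=0$, it is unchanged by adding a constant to all coordinates, and it is coercive on $\{\beta_1=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:median}]
Take $q_k=\pi_Sp_k(X,S)$. We have $H(\lambda)\ge G(\lambda^{(1)}-\lambda^{(2)})$, with equality when $\lambda^{(1)}$ and $\lambda^{(2)}$ are the positive and negative parts of one vector. Hence $H$ attains its minimum, $\beta^*$ minimizes $G$, and
\begin{equation}
\label{eq:l1}
\eps\sum_k\big(\lambda^{*(1)}_k+\lambda^{*(2)}_k\big)=\eps\|\beta^*\|_1.
\end{equation}
Lemma~\ref{lem:key} and its proof, with $a=0$, give Proposition~\ref{prop:median}. By \eqref{eq:l1} and $\cR(g)=1-\sum_s\EE_s[q_g]$, every classifier $g$ satisfies
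\[
\cR_{\lambda^*}(g)=\cR(g)+\langle\beta^*,\Delta(g)\rangle-\eps\|\beta^*\|_1
=1-\sum_s\EE_s\big[q_g-s\beta^*_g\big]-\eps\|\beta^*\|_1.
\]
The last expression is minimal exactly when $g=g^*_\eps$ almost surely, so $ii)\Leftrightarrow iii)$. By \eqref{eq:median}, the rule $g^*_\eps$ is $\eps$-fair and $\langle\beta^*,\Delta(g^*_\eps)\rangle=\eps\|\beta^*\|_1$. For any $\eps$-fair $g$, the middle expression then gives
\[
\cR(g)\ge\cR_{\lambda^*}(g)\ge\cR_{\lambda^*}(g^*_\eps)=\cR(g^*_\eps).
\]
The second inequality is strict unless $g=g^*_\eps$ almost surely. Hence $i)\Leftrightarrow iii)$.
\end{proof}

\section{Proof of Section~\ref{sec:data}}
\label{app:C}

We condition on $\mathcal D_n$ and $S_1,\dots,S_N$, with $N_{\min}\ge1$, and use the notation of Appendix~\ref{app:B} with $q_k=\hat\pi_S\bar p_k$. These scores are now fixed functions, and their differences have no atom because $u>0$. We take the $\hat p_k$ to be bounded, as estimators of probabilities are; Remark~\ref{rem:unbounded} removes this restriction. Let $\hat F$, $\hat G$ and $\hat\Delta$ be the empirical versions of $F$, $G$ and $\Delta$. Exactly as in Appendix~\ref{app:B}, $\hat H$ has a minimizer, $\hat\beta$ minimizes $\hat G$, and $\hat\lambda$ satisfies the analogue of \eqref{eq:l1}. None of these three facts uses the absence of atoms. Note that $\hat g_\eps=g_{\hat\beta}$.

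We begin with two deterministic lemmas.

\begin{lem}[Monotonicity]
\label{lem:mono}
Let $\beta,\gamma\in\RR^K$. If $\gamma_k-\beta_k=\max_j(\gamma_j-\beta_j)$, then $\Delta_k(g_\gamma)\le\Delta_k(g_\beta)$ and $\hat\Delta_k(g_\gamma)\le\hat\Delta_k(g_\beta)$.
\end{lem}

\begin{proof}
The lead of class $k$ over class $j$ is $q_k-q_j-S(\beta_k-\beta_j)$. When $\beta$ is replaced by $\gamma$, every such lead weakly decreases if $S=1$ and weakly increases if $S=-1$. As ties are broken in a fixed order, the set where $k$ is predicted shrinks in group $1$ and grows in group $-1$.
\end{proof}

\begin{lem}[Comparison]
\label{lem:comp}
Let $\beta,w\in\RR^K$ satisfy $\sum_jw_j=0$, and $|w_j|\le\eps$ and $w_j\beta_j=\eps|\beta_j|$ for all $j$. Fix $k$ and suppose that $\hat\Delta_j(g_\beta)<w_j$ for all $j\ne k$. Then every minimizer $\gamma$ of $\hat G$ satisfies $\Delta_k(g_\gamma)\le\Delta_k(g_\beta)$. Moreover, if $\gamma_k<0$, then $w_k=-\eps$.
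\end{lem}

\begin{proof}
Write $\hat G(x)=\Phi(x)+\sum_jf_j(x_j)$, where $\Phi(x)=\hat F(x)+\langle w,x\rangle$ and $f_j(y)=\eps|y|-w_jy$. Each $f_j$ is convex, nonnegative, and zero at $\beta_j$. So it does not increase when its argument moves toward $\beta_j$.

Let $m=\max_j(\gamma_j-\beta_j)$, and let $A$ be the set of indices where this maximum is attained. By Lemma~\ref{lem:mono}, the first claim follows if $k\in A$. Suppose that $k\notin A$. Define $\gamma'$ by lowering the coordinates of $\gamma$ in $A$ by $h$ if $m>0$, and by raising those outside $A$ by $h$ if $m\le0$. For small $h>0$, the modified coordinates move toward those of $\beta$, and $\gamma'-\beta$ is still maximal on $A$. In both cases $\gamma-\gamma'$ equals $h\one_A$ up to a constant vector. Bounding the maximum in $\hat F(\gamma)$ from below by its term of index $g_{\gamma'}$ gives $\hat F(\gamma')-\hat F(\gamma)\le\langle\gamma-\gamma',\hat\Delta(g_{\gamma'})\rangle$. Since $\hat\Delta(g_{\gamma'})-w$ has zero sum, Lemma~\ref{lem:mono} yields
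\[
\hat G(\gamma')-\hat G(\gamma)\le\Phi(\gamma')-\Phi(\gamma)
\le h\sum_{j\in A}\big(\hat\Delta_j(g_{\gamma'})-w_j\big)
\le h\sum_{j\in A}\big(\hat\Delta_j(g_\beta)-w_j\big)<0.
\]
This contradicts the minimality of $\gamma$, so $k\in A$.

For the second claim, suppose that $\gamma_k<0$ and $w_k>-\eps$. Then $\beta_k\ge0$, so $m=\gamma_k-\beta_k<0$. Raising all coordinates of $\gamma$ by a small $h$ leaves $\Phi$ unchanged and increases no $f_j$. It strictly decreases $f_k$, whose slope on $(-\infty,0)$ is $-\eps-w_k<0$. This again contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plugin}]
Fix $k$ and let $t=r/(K-1)$. Put $a_k=r$ and $a_j=-t$ for $j\ne k$, so that $\sum_ja_j=0$ and $\|a\|_1=2r<2$. Let $\beta$ minimize the population objective $G+\langle a,\cdot\rangle$; under our conditioning, $\beta$ is not random. Set $w=\Delta(g_\beta)-a$. By Lemma~\ref{lem:key}, the pair $(\beta,w)$ meets the conditions in the first sentence of Lemma~\ref{lem:comp}.

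For $j\ne k$, the variable $\hat\Delta_j(g_\beta)$ has mean $\Delta_j(g_\beta)=w_j-t$. It is a sum of independent terms, $N_s$ of which have range $1/N_s$ for each $s$. By Lemma~\ref{lem:hoeffding},
\[
\PP\big(\hat\Delta_j(g_\beta)\ge w_j\big)\le\exp\Big(-\frac{2t^2}{1/N_1+1/N_{-1}}\Big)\le e^{-N_{\min}t^2}.
\]
Outside these $K-1$ events, Lemma~\ref{lem:comp} gives $\Delta_k(\hat g_\eps)\le\Delta_k(g_\beta)=w_k+r$. This is at most $\eps+r$, and it equals $-\eps+r$ if $\hat\beta_k<0$.

Exchanging the names of the two groups, with the same scores, changes the signs of $\hat\beta$ and $\Delta$. So, outside $K-1$ further events with the same probability bound, $\Delta_k(\hat g_\eps)$ is at least $-\eps-r$, and at least $\eps-r$ if $\hat\beta_k>0$. A union bound over $k$ involves $2K(K-1)$ events and concludes the proof.
\end{proof}

\begin{rem}
\label{rem:unbounded}
Theorem~\ref{thm:plugin} holds for arbitrary real-valued $\hat p_k$. Truncate them at level $L\in\mathbb N$, and let $E_L$ be the event of the above proof, on which the conclusion holds for all minimizers of the truncated problem. For a given sample and large $L$, truncation does not change $\hat H$, and the truncated disparities converge to $\Delta(\hat g_\eps)$. So the conclusion holds on $\limsup_LE_L$, which satisfies the same probability bound.
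\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Let $Z=(\cU(\hat g_\eps)-\eps)_+\le1$ and $B=(K-1)^2\log(2eK^2)\ge1$. When $N_{\min}\ge1$, Theorem~\ref{thm:plugin} bounds the conditional second moment of $Z$ by
\[
\int_0^\infty\min\Big(1,\,2K^2e^{-N_{\min}x/(K-1)^2}\Big)\,dx=\frac{B}{N_{\min}}\le\frac{2B}{N_{\min}+1}.
\]
The last bound is also valid when $N_{\min}=0$. Since $N_s$ is binomial,
\[
\EE\Big[\frac1{N_s+1}\Big]=\frac{1-(1-\pi_s)^{N+1}}{(N+1)\pi_s}\le\frac1{\pi_{\min}N}.
\]
Summing over $s$ gives $(\EE Z)^2\le\EE[Z^2]\le4B/(\pi_{\min}N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prob}]
By Lemma~\ref{lem:hoeffding}, $\PP(N_s\le N\pi_s/2)\le e^{-N\pi_s^2/2}\le\delta$ for each $s$. Outside these two events, $r<\eps$. Since $\eps>0$, the empirical version of \eqref{eq:l1} forces $\hat\lambda^{(1)}_k\hat\lambda^{(2)}_k=0$ for all $k$. In particular, $\hat\beta=0$ implies $\hat\lambda=0$. It remains to show that $\cU(\hat g_\eps)\le\eps+r$, and that $\cU(\hat g_\eps)\ge\eps-r$ unless $\hat\beta=0$.

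If $\eps\le1$, then $r<1$, and Theorem~\ref{thm:plugin} gives both facts outside an event of probability at most $2K^2(\delta/4K)^{32}\le K\delta$. If $\eps>1$, then $\cU(\hat g_\eps)\le1<\eps$. Moreover $\hat\beta=0$ in this case, because $\hat F(\beta)\ge\hat F(0)-\langle\beta,\hat\Delta(g_0)\rangle\ge\hat F(0)-\|\beta\|_1$ for all $\beta$.
\end{proof}

\end{document}
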